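\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rec}{{\mathrm{rec}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\spe}{{\mathrm{sp}}}
\newcommand{\LCA}{{\mathrm{LCA}}}
\newcommand{\isom}{\stackrel{\sim}{\longrightarrow}}

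\title[Integral class field theory via Kummer theory]{Integral class field theory over $p$-adic fields via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be a proper regular scheme of dimension $d$ over the integers of a
$p$-adic field $K$, with good or strictly semi-stable reduction. Under a finite
generation hypothesis on the special fiber, Geisser and Morin identified the
locally compact group $H^{2d-1}_{ar}(\X_K,\Z(d))$ with a Weil model
$\pi_1^{ab}(\X_K)_W$ of the abelian fundamental group. We give a short proof of
their theorem, in which duality is needed only with finite coefficients. Both
groups are exhibited as the same fiber product. The main point is that
$\Z_p$-coverings of a semi-stable tube are constant, and this is deduced from
Kummer theory and Tate's computation of the Galois invariants of
$\mathbb C_p(n)$.
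\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a $p$-adic field with valuation ring $\O_K$ and finite residue field
$k$. We consider a $d$-dimensional regular scheme $\X$, proper and flat over
$\O_K$, whose fibers $\X_K$ and $\X_s$ are geometrically connected. Poincar\'e
duality and local Tate duality give an isomorphism of profinite groups
\begin{equation}\label{classical}
H^{2d-1}_{et}(\X_K,\hZ(d))\isom \pi_1^{ab}(\X_K),
\end{equation}
and class field theory asks for an integral version of it. The traditional
class group is $SK_1(\X_K)$. It was studied for curves by Bloch \cite{Bloch}
and S.\ Saito \cite{Saito}, and in higher dimension by Jannsen-Saito
\cite{JS} and Forr\'e \cite{Forre}, but its image in $\pi_1^{ab}(\X_K)$ need
not be dense. The structure of the geometric part of $\pi_1^{ab}(\X_K)$ was
determined by Yoshida \cite{Yoshida}.

Geisser and Morin \cite{GM-CFT} take instead the arithmetic cohomology group
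$H^{2d-1}_{ar}(\X_K,\Z(d))$ of \cite{GM-dual}, and compare it with
$$\pi_1^{ab}(\X_K)_W=\pi_1^{ab}(\X_K)\times_{\pi_1^{ab}(\X_s)}
\Pi_1^{ab}(\X_s)_W .$$
Here $\Pi_1^{ab}(\X_s)_W$ is the Weil form of the enlarged abelian fundamental
group of $\X_s$. We write $\Z^c=\Z^c(0)$ for Bloch's complex of zero-cycles,
and $H_n^W(\X_s,\Z)=H^{1-n}_W(\X_s,\Z^c)$ for Weil-\'etale homology. The purpose
of this paper is to give a simpler proof of their main result
\cite[Thm.\ 1.1]{GM-CFT}.

\begin{thm}[Thm.\ \ref{main}]\label{intromain}
Suppose that the reduction of $\X$ is good or strictly semi-stable, and that the
complex of abelian groups $R\Gamma_W(\X_s,\Z^c)$ is perfect. Then there is
exactly one isomorphism of locally compact groups
$$\rec:H^{2d-1}_{ar}(\X_K,\Z(d))\isom\pi_1^{ab}(\X_K)_W$$
whose profinite completion is \eqref{classical}, and it is functorial in $\X$.
\end{thm}

We also recover \cite[Cor.\ 1.2]{GM-CFT}.

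\begin{cor}[Cor.\ \ref{geo}]
The map $\rec$ identifies the kernel of
$H^{2d-1}_{ar}(\X_K,\Z(d))\to K^\times$ with the kernel of
$\pi_1^{ab}(\X_K)_W\to W_K^{ab}$. These kernels are finitely generated, of rank
$\rank H_1^W(\X_s,\Z)-1$.
\end{cor}

The proof in \cite{GM-CFT} computes a second cohomology group,
$H^1_{ar}(\X_K,\mathbb R/\Z)$, and then applies the Pontryagin duality theorem
\cite[Cor.\ 5.13]{GM-dual}. That theorem rests on a duality in the derived
category of locally compact groups of finite ranks, together with results of
Sato \cite{Sato} relating the $p$-adic cohomology of $\X$ to the Bloch-Kato
groups $H^1_f$. We use none of this. From \cite{GM-dual} and \cite{GM-CFT} we
take only the definitions and the formal properties of a completion functor.
On the other hand, our argument is specific to degree $2d-1$ and does not
reprove the duality theorem.

The definition of arithmetic cohomology yields a Mayer-Vietoris sequence, which
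compares $H^{2d-1}_{ar}(\X_K,\Z(d))$ with a fiber product of
$H^{2d-1}_{et}(\X_K,\hZ(d))$ and $H_1^W(\X_s,\Z)$. A cup product identifies the
second factor with $\Pi_1^{ab}(\X_s)_W$. One connecting map remains, and it
vanishes because of the following statement on ordinary \'etale cohomology.

\begin{thm}[Cor.\ \ref{finiteker}]\label{introfinite}
If the reduction of $\X$ is good or strictly semi-stable, then the
specialization map $H^2_{et}(\X_s,\Q/\Z)\to H^2_{et}(\X_K,\Q/\Z)$ has finite
kernel.
\end{thm}

The $p$-part of Theorem \ref{introfinite} is the essential one. We obtain it
from a local statement, Proposition \ref{local}: every $\Z_p$-covering of the
generic fiber of a completed strict local ring of $\X$ comes from the base
field. Indeed, Kummer theory describes such a covering by a power series, and
the coefficients of its logarithmic derivatives are Galois invariants in
$\mathbb C_p(-1)$, so that they vanish by Tate's theorem.

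Several of the ingredients have predecessors. Proposition \ref{local} is a
variant of Miki's theorem \cite{Miki} that $\Z_p$-extensions of a complete
discretely valued field of mixed characteristic are constant up to unramified
extensions. Finiteness results for ramified abelian coverings over $p$-adic
fields go back to \cite{Bloch} and \cite{Yoshida}. Kummer theory and logarithmic
derivatives are standard tools for discs and annuli, whose $p$-adic cohomology
is computed in \cite{CGN}. Lemma \ref{units} is a special case of the
description of class groups of log regular rings due to Gabber-Ramero, see
\cite{Ishiro}. Finally, the construction in Proposition \ref{special} is modeled
on the reciprocity map of Geisser-Schmidt \cite{GS} for Weil-Suslin homology.
All three statements are proved directly below.

Section \ref{review} collects the definitions and the duality theorems with
finite coefficients. Theorem \ref{introfinite} is proved in Section
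\ref{ramif}, and Theorem \ref{intromain} in Section \ref{CFT}.

\section{Review of arithmetic cohomology and duality}\label{review}

Let $f:\X\to S=\Spec\O_K$ be the structure map, and let $i:\X_s\to\X$ and
$j:\X_K\to\X$ be the inclusions. Good or strictly semi-stable reduction means
that $\X_s$ is a reduced divisor with strict normal crossings. We denote by
$K^{un}$ the maximal unramified extension of $K$, by $W_k\simeq\Z$ the Weil
group inside the Galois group $G_k$ of $k$, and by $(-)^D$ the Pontryagin dual.
Cohomology without a subscript is \'etale cohomology.

\subsection{Arithmetic cohomology}

The Weil-\'etale complex $R\Gamma_W$ is obtained by applying $R\Gamma(W_k,-)$ to
the \'etale cohomology of the base change to $\O_{K^{un}}$. For torsion
coefficients it agrees with \'etale cohomology. On $\X$ we have
$\Z(d)=\Z^c[-2d]$. By \cite[Cor.\ 7.2]{Geisser}, the complex $\Z^c$ has
push-forward maps for proper morphisms, and $Ri^!\Z^c_\X\simeq\Z^c_{\X_s}$. On
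$\X_K$ we have $\Z/m(d)\simeq\mu_m^{\otimes d}$ by \cite{GL}. For a finitely
generated abelian group $A$ we put
$$H^W_n(\X_s,A)=H^{1-n}_W(\X_s,\Z^c\otimes A),\qquad
H_n(\X_s,\hZ)=\varprojlim_m H_n^W(\X_s,\Z/m).$$

Let $\LCA$ be the quasi-abelian category of locally compact abelian groups. The
cohomology objects of a complex in $\mathbf D^b(\LCA)$ lie in an abelian
category $\mathcal{LH}$, the left heart. It contains $\LCA$ as a full
subcategory, and the inclusion preserves kernels and sends open surjections to
epimorphisms \cite[\S 1.2]{Schneiders}. For a bounded complex $N$ of discrete
abelian groups, let
$$\widehat N=\bigl(\operatorname{colim}_m R\Hom(N,\Z/m)\bigr)^D
\in\mathbf D^b(\LCA).$$
This is an exact functor, equipped with a natural map $N\to\widehat N$
\cite[\S 2.3]{GM-dual}. If the groups $H^n(N\otimes^L\Z/m)$ are finite, then by
construction $H^n(\widehat N)$ is the profinite group
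$\varprojlim_m H^n(N\otimes^L\Z/m)$.

\begin{defn}[\cite{GM-dual}, \cite{GM-CFT}]\label{defar}
Suppose that $F=R\Gamma_W(\X_s,\Z^c)[-2d]$ is bounded, and let
$B=\tau^{>a}R\Gamma_W(\X,\Z(d))$ with $a\ll0$. Then
$R\Gamma_{ar}(\X_K,\Z(d))$ is the cofiber in $\mathbf D^b(\LCA)$ of the
composition $F\to B\to\widehat B$.
\end{defn}

Let $Q$ be the cofiber of $\widehat F\to\widehat B$. It is the completion of the
cofiber of $F\to B$, so localization gives $H^n(Q)=H^n(\X_K,\hZ(d))$ for
$n\geq0$. Since $F\to\widehat B$ factors through $\widehat F$, we obtain a
square
\begin{equation}\label{square}
\begin{CD}
R\Gamma_{ar}(\X_K,\Z(d))@>>> F[1]\\
@VcVV @VVV\\
Q@>\partial>>\widehat F[1].
\end{CD}
\end{equation}
It is cartesian, because both rows have fiber $\widehat B$. On cohomology,
$\partial$ is the limit of the boundary maps
$H^{2d-n}(\X_K,\Z/m(d))\to H_n^W(\X_s,\Z/m)$ of the localization sequences, and
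$c$ is the canonical map to $\hZ(d)$-cohomology.

\subsection{The fundamental groups}

The enlarged abelian fundamental group $\Pi_1^{ab}(\X_s)$ classifies torsors
under arbitrary constant abelian groups. We abbreviate
$$\Pi=\Pi_1^{ab}(\X_s)_W=\Pi_1^{ab}(\X_s)\times_{G_k}W_k .$$
By \cite[Prop.\ 2.4, Thm.\ 2.5]{GS}, this is a finitely generated abelian group,
and there are isomorphisms
\begin{equation}\label{represent}
\Hom(\Pi,A)\simeq H^1_W(\X_s,A),
\end{equation}
natural in the abelian group $A$ and compatible with the usual description of
$H^1(\X_s,A)$ for finite $A$. Thus $\Pi\to\pi_1^{ab}(\X_s)$ is the inclusion of
$\Pi$ into its profinite completion.

As $\X$ is normal and proper, the map
$\pi_1^{ab}(\X_K)\to\pi_1^{ab}(\X)\simeq\pi_1^{ab}(\X_s)$ is surjective
\cite[V 8.2, X 2.1]{SGA1}. Let $I(\X)$ be its kernel. The fiber product
$\pi_1^{ab}(\X_K)_W$ is formed with $\Pi$ discrete, so that it is an extension
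\begin{equation}\label{extension}
0\to I(\X)\to\pi_1^{ab}(\X_K)_W\to\Pi\to0
\end{equation}
in which $I(\X)$ is compact and open.

\begin{lem}\label{completion}
The map $\pi_1^{ab}(\X_K)_W\to\pi_1^{ab}(\X_K)$ is injective, and identifies the
target with the profinite completion of the source.
\end{lem}

\begin{proof}
The map is injective with dense image because $\Pi\to\pi_1^{ab}(\X_s)$ is. It
remains to extend a continuous character $\psi$ of finite order from
$\pi_1^{ab}(\X_K)_W$ to $\pi_1^{ab}(\X_K)$. Choose a continuous character
$\psi'$ of $\pi_1^{ab}(\X_K)$ which agrees with $\psi$ on $I(\X)$. Then
$\psi-\psi'$ is a character of finite order of $\Pi$, hence extends to
$\pi_1^{ab}(\X_s)$.
\end{proof}

\subsection{Duality with finite coefficients}

For all $m\geq1$ and all $n$, cup product gives perfect pairings of finite
groups
\begin{align}
H^{2d-n}(\X_K,\Z/m(d))\times H^n(\X_K,\Z/m)&\to
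H^{2d}(\X_K,\Z/m(d))\xrightarrow{\tr_K}\Z/m,\label{dualK}\\
H_n^W(\X_s,\Z/m)\times H^n(\X_s,\Z/m)&\to
H_0^W(\X_s,\Z/m)\xrightarrow{\tr_s}\Z/m.\label{duals}
\end{align}
The first is Poincar\'e duality combined with local Tate duality. Here $\tr_K$
is the Poincar\'e trace to $H^2(K,\mu_m)$ followed by the invariant map, and the
case $n=1$ defines \eqref{classical}. The second holds for every proper scheme
over $k$ by \cite[Thm.\ 5.1, Lemma 2.4]{Geisser}, and $\tr_s$ is the
push-forward to $H^1(k,\Z/m)=\Z/m$. Using proper base change, we let
$$\spe:H^n(\X_s,\Q/\Z)\simeq H^n(\X,\Q/\Z)\xrightarrow{j^*}H^n(\X_K,\Q/\Z).$$

\begin{lem}\label{adjoint}
The following square, whose vertical maps are given by \eqref{dualK} and
\eqref{duals}, commutes up to sign:
$$\begin{CD}
H^{2d-n}(\X_K,\hZ(d))@>\partial>>H_n(\X_s,\hZ)\\
@V\simeq VV @VV\simeq V\\
H^n(\X_K,\Q/\Z)^D@>\spe^D>>H^n(\X_s,\Q/\Z)^D.
\end{CD}$$
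\end{lem}

\begin{proof}
A class $\phi\in H^n(\X,\Z/m)$ gives a map $\Z/m(d)\to\Z/m(d)[n]$ on $\X$, hence
a map of localization triangles. Therefore
$\partial(z\cup j^*\phi)=\pm\,\partial z\cup i^*\phi$, and it suffices to check
that $\tr_s\circ\partial=\pm\tr_K$. The push-forward
$Rf_*\Z^c_\X\to\Z^c_S$ also induces a map of localization triangles. On the
special fiber it is the push-forward defining $\tr_s$. On the generic fiber it
is, modulo $m$, the Poincar\'e trace, since both are left inverse to the Gysin
map of a geometric point. So we may take $\X=S$. In this case
$\partial:H^2(K,\mu_m)\to H^1(k,\Z/m)$ is, up to sign, the residue map by which
the invariant is defined. None of the signs depends on $m$.
\end{proof}

\section{Ramification along the special fiber}\label{ramif}

\subsection{The local case}

Let $E$ be a complete discretely valued field of characteristic $0$ with
algebraically closed residue field of characteristic $p$. Let $C$ be the
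completion of an algebraic closure $\bar E$, and let $G=\Gal(\bar E/E)$. We use
Tate's theorem \cite[\S 3.3, Thms.\ 1 and 2]{Tate}: for every finite extension
$L$ of $E$ in $\bar E$,
\begin{equation}\label{tate}
C^{\Gal(\bar E/L)}=L\qquad\text{and}\qquad C(-1)^{\Gal(\bar E/L)}=0 .
\end{equation}

Fix integers $1\leq b\leq d$ and a nonzero element $\pi$ of the maximal ideal of
$\O_E$. For $L$ finite over $E$, and for $L=C$, put
$$R_L=\O_L[[x_1,\dots,x_d]]/(x_1\cdots x_b-\pi).$$
An element of $R_L$ has a unique expansion $\sum c_Jx^J$ with $c_J\in\O_L$,
where $J$ runs through the elements of $\mathbb N^d$ with
$\min(J_1,\dots,J_b)=0$. If $\m$ is the maximal ideal of $R_E$, then the
$\m$-adic topology of $R_L$ is that of coefficientwise convergence, so $R_L$ is
complete and separated. The group $G$ acts on $R_C$ through the coefficients,
and $R_C^{\Gal(\bar E/L)}=R_L$ by \eqref{tate}.

\begin{lem}\label{units}
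If $L/E$ is finite, then $R_L$ is a domain, $\Pic(R_L[1/p])=0$, and
$$R_L[1/p]^\times=(L^\times R_L^\times)\times x_1^\Z\times\dots\times
x_{b-1}^\Z .$$
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer of $L$. After multiplying $x_1$ by a unit we may
assume that $\pi=\varpi^e$. The local ring
$$T=\O_L[[t_1,\dots,t_b,x_{b+1},\dots,x_d]]/(t_1\cdots t_b-\varpi)$$
is regular, hence factorial, and its prime elements dividing $p$ are the $t_i$.
Grade $T$ by the finite group $\Z^b/(e\Z^b+\Z(1,\dots,1))$, giving $t_i$ the
class of the $i$th basis vector as degree, and $\O_L$ and the $x_i$ degree zero.
Comparing expansions, we see that $x_i\mapsto t_i^e$ for $i\leq b$ identifies
$R_L$ with the part of degree zero. In particular, $R_L$ is a domain.

Let $\mathfrak a$ be an invertible ideal of $R_L[1/p]$. Then
$\mathfrak aT[1/p]$ has a generator $g\in T$ which is prime to all $t_i$, and
$gT=T\cap\mathfrak aT[1/p]$ is a homogeneous ideal. Hence the homogeneous
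components of $g$ have the form $h_\lambda g$ with $h_\lambda\in T$ and
$\sum h_\lambda=1$. As $T$ is local, some $h_\lambda$ is a unit, so we may
assume that $g$ is homogeneous. Multiplying $g$ by a monomial in the $t_i$, we
get a generator of $\mathfrak aT[1/p]$ of degree zero. Taking parts of degree
zero shows that it generates $\mathfrak a$.

A unit of $R_L[1/p]$ can be written as $\epsilon t^I$ with
$\epsilon\in T^\times$ and $I\in\Z^b$. Then $\epsilon$ is a homogeneous unit.
Elements of nonzero degree lie in the maximal ideal, so $\epsilon\in R_L^\times$
and $t^I$ has degree zero. Thus $t^I$ is a monomial in $\varpi,x_1,\dots,x_b$,
and $x_b=\pi/(x_1\cdots x_{b-1})$. The product in the statement is direct
because an element of $L^\times R_L^\times$ has the same order along all $t_i$.
\end{proof}

By the lemma, $\bar R=R_E[1/p]\otimes_E\bar E=\bigcup_L R_L[1/p]$ is a domain.
So the Hochschild-Serre spectral sequence gives, for every $m$, an exact
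sequence
\begin{equation}\label{HS}
0\to H^1(E,\Z/m)\to H^1(R_E[1/p],\Z/m)\to H^1(\bar R,\Z/m)^G .
\end{equation}

\begin{prop}\label{local}
If $(\chi_n)\in\varprojlim_nH^1(R_E[1/p],\Z/p^n)$, then every $\chi_n$ lies in
the subgroup $H^1(E,\Z/p^n)$.
\end{prop}

\begin{proof}
Let $H=\varprojlim_nH^1(\bar R,\mu_{p^n})$. By \eqref{HS} it suffices to show
that $H(-1)^G=0$. For this we may replace $E$ by a finite extension. So we can
choose a point $P=(P_1,\dots,P_d)$ with coordinates in the maximal ideal of
$\O_E$ and $P_1\cdots P_b=\pi$. For $L$ finite over $E$ or $L=C$, let
$$V_L=\{v\in R_L\mid v(P)=1\}.$$
Since $v-v(P)\in\m R_L$ for every $v\in R_L$, this is a closed subgroup of
$1+\m R_L$, and $R_L^\times=\O_L^\times\times V_L$. We need three properties of
$V_C$.

a) \emph{There is an injective $G$-homomorphism $V_C\to R_C^{d-1}$.} Consider
the derivations
$$\delta_i=x_i\frac{\partial}{\partial x_i}-x_b\frac{\partial}{\partial x_b}
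\quad(i<b),\qquad \delta_i=x_i\frac{\partial}{\partial x_i}\quad(i>b).$$
They kill $x_1\cdots x_b$, hence act on $R_C$, and they commute with $G$. They
multiply $x^J$ by $J_i-J_b$ and by $J_i$, respectively, so their common kernel
is $\O_C$. As $1$ is the only constant in $V_C$, the homomorphism
$v\mapsto(\delta_iv/v)_{i\neq b}$ is injective. In particular, $V_C$ is torsion
free.

b) \emph{The map $V_C\to\varprojlim_nV_C/p^n$ is bijective.} Since $p\in\m$,
the $p^n$th power of an element of $V_C$ lies in $1+\m^{n+1}R_C$. This proves
injectivity. Given $v_n,u_n\in V_C$ with $v_{n+1}=v_nu_n^{p^n}$, it also shows
that $w_n=\prod_{l\geq0}u_{n+l}^{p^l}$ converges in $V_C$. We have
$w_n=u_nw_{n+1}^p$, so $v_nw_n^{p^n}$ is independent of $n$, and is a preimage
of $(v_n)$.

c) \emph{If $L/E$ is finite, then $V_L/p^n\to V_C/p^n$ is injective.} By a), a
$p^n$th root in $V_C$ of an element of $V_L$ is unique. Hence it is fixed by
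$\Gal(\bar E/L)$, and lies in $V_L$.

Now let $\bar V$ be the union of the $V_L$ for $L/E$ finite. Lemma \ref{units}
gives $\Pic(\bar R)=0$ and
$\bar R^\times=\bar E^\times\times\Z^{b-1}\times\bar V$, with $G$ acting
trivially on the middle factor. By Kummer theory,
$$H^1(\bar R,\mu_{p^n})=(\Z/p^n)^{b-1}\times\bar V/p^n .$$
Applying c), b) and a) in turn, we obtain $G$-equivariant injections
$$H\hookrightarrow\Z_p^{b-1}\times\varprojlim_n V_C/p^n
=\Z_p^{b-1}\times V_C\hookrightarrow\Z_p^{b-1}\times R_C^{d-1}.$$
The composition is $\Z_p$-linear because its target is $p$-adically separated.
Taking coefficients embeds this target equivariantly into a product of copies of
$C$. Hence $H(-1)^G=0$ by \eqref{tate}.
\end{proof}

\subsection{The global case}

Let $\F_\X=R^1j_*\Q/\Z$, a sheaf supported on $\X_s$, and put
$M(\X)=H^0(\X,\F_\X)$. For example, $M(S)=H^1(K^{un},\Q/\Z)^{G_k}$. Since $\X$
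is normal, we have $j_*\Q/\Z=\Q/\Z$. Hence the $m$-torsion of $\F_\X$ is
$R^1j_*\Z/m$, and the Leray spectral sequence gives an exact sequence
\begin{multline}\label{leray}
0\to H^1(\X,\Q/\Z)\to H^1(\X_K,\Q/\Z)\to M(\X)\\
\to H^2(\X,\Q/\Z)\to H^2(\X_K,\Q/\Z).
\end{multline}
The same sequence with coefficients $\Z/m$ shows that the $m$-torsion
${}_mM(\X)$ is finite, because $H^1(\X_K,\Z/m)$ and
$H^2(\X,\Z/m)\simeq H^2(\X_s,\Z/m)$ are finite.

\begin{prop}\label{global}
If $\X$ has good or strictly semi-stable reduction, then
$f^*:M(S)\to M(\X)$ is injective with finite cokernel.
\end{prop}

\begin{proof}
Let $\G=f^*\F_S$. This sheaf is supported on $\X_s$, and is constant on the
connected scheme $\X_s\otimes_k\bar k$. Hence $H^0(\X,\G)=M(S)$. We study the
natural map $\G\to\F_\X$ on the stalks at the closed points of $\X_s$, which
form a conservative family.

Let $A$ be the strict henselization of $\X$ at such a point, and let $E$ be the
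completion of $K^{un}$. By the hypothesis on the reduction, $A$ has a regular
system of parameters $x_1,\dots,x_d$ such that $x_1\cdots x_b$ is a uniformizer
$\pi$ of $K$, for some $b$. Thus the completion of $A$ is $R_E$. The map on
stalks is the first map in
$$H^1(E,\Q/\Z)=H^1(K^{un},\Q/\Z)\to H^1(A[1/p],\Q/\Z)\to H^1(R_E[1/p],\Q/\Z).$$
The composition is injective by \eqref{HS}, so $\G$ is a subsheaf of $\F_\X$ and
$f^*$ is injective. The second map is injective as well. Indeed, the
normalization $A'$ of $A$ in a connected finite \'etale covering of $A[1/p]$ is
local, normal and excellent. So its completion $A'\otimes_AR_E$ is a domain
\cite[7.8.3, 18.7.6]{EGA}, and the covering stays connected over $R_E[1/p]$.

A homomorphism $\Q_p/\Z_p\to M(\X)$ is the same as a compatible system of
sections $\chi_n$ of the sheaves $R^1j_*\Z/p^n$. By Proposition \ref{local} and
the injectivity just proved, the germs of $\chi_n$ at all closed points lie in
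$\G$. Hence $\chi_n\in M(S)$. As ${}_pM(\X)$ is finite, the $p$-primary part of
$M(\X)$ is the sum of a finite group and of copies of $\Q_p/\Z_p$. So the
$p$-primary part of the cokernel is finite.

Finally, let $m$ be prime to $p$. Since $A$ is factorial and $A^\times$ is
$m$-divisible, the valuations along $x_1,\dots,x_b$ identify
$H^1(A[1/p],\mu_m)$ with $(\Z/m)^b$. Thus $R^1j_*\mu_m$ embeds into
$\bigoplus_\eta\eta_*\Z/m$, where $\eta$ runs through the generic points of
$\X_s$. Twisting, we get
$${}_mM(\X)\subseteq\bigoplus_\eta H^0(k(\eta),\Z/m(-1)).$$
If the constant field of $k(\eta)$ has $q_\eta$ elements, then the corresponding
summand has order dividing $q_\eta-1$. Hence the prime-to-$p$ part of $M(\X)$ is
finite.
\end{proof}

\begin{cor}\label{finiteker}
If $\X$ has good or strictly semi-stable reduction, then
$\spe:H^2(\X_s,\Q/\Z)\to H^2(\X_K,\Q/\Z)$ has finite kernel.
\end{cor}

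\begin{proof}
By \eqref{leray}, the kernel is the image of $M(\X)$ in $H^2(\X,\Q/\Z)$. The
subgroup $M(S)$ has finite index, and it maps to zero because
$H^2(S,\Q/\Z)=H^2(k,\Q/\Z)=0$.
\end{proof}

\section{Class field theory}\label{CFT}

In this section $R\Gamma_W(\X_s,\Z^c)$ is assumed to be perfect. The groups
$H_n^W(\X_s,\Z)$ are then finitely generated, and
\begin{equation}\label{lattice}
H_n(\X_s,\hZ)=H_n^W(\X_s,\Z)\otimes\hZ .
\end{equation}

\subsection{The special fiber}

\begin{prop}\label{special}
The isomorphism $H_1(\X_s,\hZ)\simeq\pi_1^{ab}(\X_s)$ given by \eqref{duals}
maps $H_1^W(\X_s,\Z)$ isomorphically onto $\Pi$.
\end{prop}

\begin{proof}
For a finitely generated abelian group $A$, cup product and push-forward define
a pairing
$$H_1^W(\X_s,\Z)\times H^1_W(\X_s,A)\to H_0^W(\X_s,A)\to H^1(W_k,A)=A,$$
which is natural in $A$. By \eqref{represent} and the Yoneda lemma, it comes
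from a homomorphism $\rho:H_1^W(\X_s,\Z)\to\Pi$. For $A=\Z/m$ the pairing is
induced by \eqref{duals}. In view of \eqref{lattice}, this means that
$\rho\otimes\hZ$ is the isomorphism of the statement. Since $\hZ$ is faithfully
flat over $\Z$, the map $\rho$ is an isomorphism.
\end{proof}

\subsection{The generic fiber}

\begin{thm}\label{main}
Suppose that $\X$ has good or strictly semi-stable reduction and that
$R\Gamma_W(\X_s,\Z^c)$ is perfect. Then $H^{2d-1}_{ar}(\X_K,\Z(d))$ is a locally
compact group, and there is a unique isomorphism $\rec$ of locally compact
groups such that
\begin{equation}\label{final}
\begin{CD}
H^{2d-1}_{ar}(\X_K,\Z(d))@>\rec>>\pi_1^{ab}(\X_K)_W\\
@VcVV @VVV\\
H^{2d-1}(\X_K,\hZ(d))@>\eqref{classical}>>\pi_1^{ab}(\X_K)
\end{CD}
\end{equation}
commutes. Both vertical maps are profinite completions, and $\rec$ is functorial
for proper morphisms between $\O_K$-schemes satisfying the hypotheses.
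\end{thm}

\begin{proof}
The cartesian square \eqref{square} gives an exact sequence in $\mathcal{LH}$
\begin{multline*}
H^{2d-2}(\X_K,\hZ(d))\oplus H_2^W(\X_s,\Z)\xrightarrow{\alpha}H_2(\X_s,\hZ)
\to H^{2d-1}_{ar}(\X_K,\Z(d))\\
\to H^{2d-1}(\X_K,\hZ(d))\oplus H_1^W(\X_s,\Z)\xrightarrow{\beta}H_1(\X_s,\hZ).
\end{multline*}
On the first summand, $\alpha$ is the map $\partial$ of profinite groups. By
Lemma \ref{adjoint} and Corollary \ref{finiteker} it has finite cokernel, hence
it is an open map. The second summand has dense image by \eqref{lattice}. So
$\alpha$ is an open surjection, and therefore an epimorphism in $\mathcal{LH}$.
It follows that $H^{2d-1}_{ar}(\X_K,\Z(d))$ is the kernel of $\beta$, that is,
the topological fiber product
$$H^{2d-1}(\X_K,\hZ(d))\times_{H_1(\X_s,\hZ)}H_1^W(\X_s,\Z),$$
and $c$ is the first projection.

By Lemma \ref{adjoint} for $n=1$, duality identifies
$\partial:H^{2d-1}(\X_K,\hZ(d))\to H_1(\X_s,\hZ)$ with
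$\pi_1^{ab}(\X_K)\to\pi_1^{ab}(\X_s)$, after changing the sign of the
identification on the special fiber if necessary. By Proposition \ref{special}
it carries $H_1^W(\X_s,\Z)$ onto $\Pi$, for either sign. The fiber product above
is thus identified with
$$\pi_1^{ab}(\X_K)\times_{\pi_1^{ab}(\X_s)}\Pi=\pi_1^{ab}(\X_K)_W .$$
This defines $\rec$, and \eqref{final} commutes.

By Lemma \ref{completion}, the right vertical map in \eqref{final} is an
injective profinite completion map. Hence the same is true of $c$, and $\rec$ is
unique. Finally, push-forward along a proper morphism is compatible with
\eqref{square}, hence with $c$. It is also compatible with \eqref{classical},
being dual to pull-back under \eqref{dualK}. So the functoriality of $\rec$
follows from the injectivity of the right vertical map.
\end{proof}

For $\X=S$ the theorem is the isomorphism $K^\times\simeq W_K^{ab}$ of local
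class field theory. We write $H^{2d-1}_{ar}(\X_K,\Z(d))^0$ and
$\pi_1^{ab}(\X_K)^{geo}_W$ for the kernels of the maps to $K^\times$ and to
$W_K^{ab}$ induced by $f$.

\begin{cor}\label{geo}
Under the hypotheses of Theorem \ref{main}, $\rec$ restricts to an isomorphism
$$H^{2d-1}_{ar}(\X_K,\Z(d))^0\isom\pi_1^{ab}(\X_K)^{geo}_W$$
of discrete, finitely generated groups of rank $\rank H_1^W(\X_s,\Z)-1$.
\end{cor}

\begin{proof}
The isomorphism comes from functoriality with respect to $f$. By \eqref{leray}
we have $I(\X)^D\subseteq M(\X)$ and $I(S)^D=M(S)$. So Proposition \ref{global}
shows that $I(\X)\to I(S)$ is surjective with finite kernel. Comparing the
sequences \eqref{extension} for $\X$ and $S$, we find that
$\pi_1^{ab}(\X_K)^{geo}_W$ is an extension of $\ker(\Pi\to W_k)$ by a finite
group. The map $\Pi\to W_k\simeq\Z$ is surjective because $\X_s$ is
geometrically connected, and $\Pi\simeq H_1^W(\X_s,\Z)$ by Proposition
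\ref{special}.
\end{proof}

\begin{rem}
The proof uses slightly less than perfectness. It suffices that
$R\Gamma_W(\X_s,\Z^c)$ is bounded, as required in Definition \ref{defar}, and
that $H_0^W(\X_s,\Z)$ and $H_1^W(\X_s,\Z)$ are finitely generated. Indeed, the
coefficient sequences then give \eqref{lattice} for $n=1$, and show that
$H_2^W(\X_s,\Z)$ has dense image in $H_2(\X_s,\hZ)$.
\end{rem}

\end{document}
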